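# What population protocols can compute in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *population protocol*, $n$ anonymous agents update their states in random pairwise meetings. Most protocols designed today are *fast*: they finish in $\mathrm{polylog}(n)$ parallel time. Czerner, Fischer and Guttenberg asked which predicates fast protocols can compute with logarithmically or polylogarithmically many states. With the input counts written in binary, the known bounds are $\mathsf P$ from below and $\mathsf{PSPACE}$ from above.

We answer the question for protocols that know the bit length of $n$. With polylogarithmically many states, the class is exactly $\mathsf{BPP}$. With $O(\log^k n)$ states, for any integer $k\ge1$, it consists exactly of the predicates that a bounded-error Turing machine decides in $\mathrm{polylog}(n)$ time and $O(\log^{k+1}n)$ space simultaneously. The classes are the same whether the protocol may err with probability $1/3$ or must reach the correct answer with probability $1$.

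The upper bound simulates interactions in batches, as Petrack and Doty do for chemical reaction networks.

## 1 Introduction

A population protocol [4] consists of $n$ identical agents, each in one of $q$ states. Random pairs of agents meet and update their states by a fixed rule. For example, the rule $A+B\to A+A$ spreads $A$ as an *epidemic*, which reaches everyone in $O(\log n)$ parallel time, that is, after $O(n\log n)$ interactions. The input is a vector $x$ of initial counts, and the agents must agree on the value of a predicate $\varphi(x)$.

Without a time limit, the power of the model is known. Constant-state protocols stably compute the semilinear predicates [6]. Czerner, Fischer and Guttenberg [11] showed that $f(n)$ states give exactly nondeterministic space $f(n)\log n$, for reasonable $f$ between $\log n$ and $n^{1-\epsilon}$. Most recent work, however, concerns fast protocols, such as those for majority [1, 12]. The authors of [11] therefore posed the problem of characterizing the predicates computable in polylogarithmic time with logarithmically or polylogarithmically many states.

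Let $L$ be the bit length of $n$. The input has $O(L)$ bits, so a fast protocol runs in time polynomial in its input length. In that time it performs more than $2^{L-1}$ interactions. The question is whether this exponential parallelism can be put to use.

### 1.1 Related work on the power of fast protocols

Angluin, Aspnes and Eisenstat [5] showed that a constant-state protocol with an initial leader can quickly simulate a register machine, with a small probability of error. Aspnes [7] characterized terminating protocols, for which the relevant time scale is $\mathrm{poly}(n)$.

The closest result is due to Gąsieniec, Grodzicki and Stachowiak [13]. They simulate every deterministic word-RAM program of running time $\mathrm{poly}(L)$ by a fast, always correct, leaderless protocol. Their state bound is at least of order $L^3$ and grows with the running time of the program. In the reverse direction they obtain a simulation in time $2^{O(L)}$, and they leave the gap open.

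That reverse direction is a simulation problem. Berenbrink et al. [9] process about $\sqrt n$ interactions at once, in a *batch* that ends when some agent is used twice. Petrack and Doty [20] extend batching to general reaction networks. Both algorithms are exact, and both need about $\sqrt n$ steps per unit of parallel time. The $\tau$-leaping method [14] takes longer steps by freezing the rates, and its midpoint variant [3] predicts them from the deterministic dynamics. Soloveichik [21] proved that a form of $\tau$-leaping has cost polylogarithmic in $n$, for networks that are robust to rate perturbations. A general protocol has no such robustness, since its answer may depend on every bit of every count.

### 1.2 Our contribution

Our main theorem, Theorem 5.1, says that fast protocols with $O(\log^k n)$ states compute exactly the class $\mathsf{BPTISP}(\mathrm{poly},L^{k+1})$: bounded error, polynomial time, and space $O(L^{k+1})$. In particular, $O(\log n)$ states correspond to quadratic space. Taking the union over $k$ gives $\mathsf{BPP}$, also when time is measured in expectation (Theorem 5.2). This settles the problem of [11] for protocols that know $L$, and closes the gap in [13]. For example, no fast protocol with polylogarithmically many states decides an $\mathsf{NP}$-hard predicate unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

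Both directions are new.

- The upper bound simulates any protocol in time $\mathrm{poly}(L)$, using only a constant factor more space than it takes to write down the $q$ counts. It also determines the power of the constant-state model of [5] (Corollary 5.3).
- The lower bound handles randomized machines, and its number of states depends only on the machine's space.

The protocols of [13] have two properties that ours lack. They are *silent*, meaning that all state changes cease on stabilization, and they need only a constant-factor estimate of $L$. Our upper bound covers such protocols too.

### 1.3 High-level overview of the proof

A batch is summarized by an array $D$, where $D_{ab}$ counts the interactions between states $a$ and $b$. It is hard to sample when its law depends on what happens inside it. The remedy of Petrack and Doty is to change the process. They add catalysts, waste and passive reactions until the length and duration of a batch no longer depend on its contents.

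We also change the process, in a way that resembles $\tau$-leaping. At the start of a batch, we prescribe the rate of every pair of states, as a function of time, from the mean-field differential equation. The entries of $D$ become independent Poisson variables, which can be drawn and applied one at a time. A batch can now run far past its first collision, for $n/\mathrm{polylog}(n)$ interactions. Unlike their change, ours alters the law of the process. We show that the loss is small, because a state causes a large error only while its count grows quickly, and no count can do that for long.

For the lower bound, an elected leader runs the randomized machine quickly but unreliably, and announces its answer. Along with the answer it spreads one unit of *credit*, so that every agent holds a positive share. It then slowly gathers the credit back. Recovering all of it certifies that the whole input has been counted, so the leader can check the answer deterministically. The check takes a long time, but it never overturns a correct answer. The output is therefore stable long before the check ends.

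Several tools here come from earlier work. Credit recovery is Mattern's termination detection method [17]. Leader-driven phases, and pairing a fast protocol with a slow backup, appear in [5]. Storing digits as counts of agents, and merging powers of two, appear in [11]. Our election is a variant of [2], and integer averaging is studied in [8, 18].

## 2 Definitions

### 2.1 Preliminaries

Fix a finite input alphabet $\Sigma$. An input is a vector $x\in\mathbb N^\Sigma$ with $n=\|x\|_1\ge2$, and $L$ is defined by $2^{L-1}\le n<2^L$. Quantitative statements are for all sufficiently large $n$.

**Definition 2.1.** A *protocol* specifies, for each $L$, a state set $Q=\{1,\dots,q\}$ with $q\le\mathrm{poly}(L)$, an input map $\Sigma\to Q$, an output map $Q\to\{0,1\}$, and a transition function $\delta:Q^2\to Q^2$. One Turing machine, given $L$, must compute $q$ and evaluate these maps in time $\mathrm{poly}(L)$ and space $O(qL)$.

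So the agents know $L$, which is the most common form of nonuniformity in this area [11]. There is no initial leader. The computability condition prevents an arbitrary property of $L$ from being built into $\delta$.

A *configuration* is the vector of state counts. Each ordered pair of distinct agents, an *initiator* and a *responder*, interacts at the times of an independent Poisson process of rate $1/n$. The number of interactions by time $t$ is Poisson with mean $(n-1)t$, so this clock agrees with the usual parallel time for all our purposes.

### 2.2 Definitions of fast computation

**Definition 2.2.** A protocol *decides $\varphi$ quickly with bounded error* if there is an integer $c$ such that, with probability at least $2/3$, all agents output $\varphi(x)$ at time $L^c$.

**Definition 2.3.** A configuration is *stable* with output $b$ if all agents output $b$ in every configuration reachable from it. A protocol *stably computes* $\varphi$ if, on every input $x$, it reaches a stable configuration with output $\varphi(x)$ with probability $1$. The time at which it does so is its *stabilization time*.

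**Definition 2.4.** $\mathsf{BPTISP}(\mathrm{poly},S)$ is the class of predicates that a probabilistic Turing machine, given $x$ in binary, decides with error at most $1/3$ in time $\mathrm{poly}(L)$ and space $O(S)$.

### 2.3 Results from complexity theory

**Fact 2.5** (Nisan and Zuckerman [19]). A predicate decided with bounded error in space $S\ge L$ using $\mathrm{poly}(S)$ random bits is decided deterministically in space $O(S)$.

**Fact 2.6** (Chiu, Davida and Litow [10]; see also [15]). Integer division is computable in logarithmic space. So is the binary expansion of a nonnegative integer, given its residues modulo the first $t$ primes, provided it is smaller than their product.

## 3 Simulating a protocol in small space

This section proves the following theorem.

**Theorem 3.1.** *Fix a protocol, and let $T$ and $1/\eta$ be positive integers that are polynomials in $L$. Given any configuration of $n$ agents, a probabilistic Turing machine can sample the configuration at time $T$ to within total variation distance $\eta$, in time $\mathrm{poly}(L)$ and space $O(qL)$.*

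### 3.1 Batches with prescribed rates

If $\delta(a,b)=(a',b')$, let $\nu_{ab}=e_{a'}+e_{b'}-e_a-e_b$. The entries of $\nu_{ab}$ lie in $[-2,2]$ and sum to zero, and $\|\nu_{ab}\|_1\le4$. We keep the passive pairs, for which $\nu_{ab}=0$. In configuration $X$, the pair $(a,b)$ fires at rate
$$\alpha_{ab}=X_a(X_b-\mathbf 1_{a=b})/n.$$

Let $\varepsilon=1/N$, for an integer $N\ge\max(10,4L)$ chosen later. For a batch starting from configuration $y$, let $z$ solve
$$z'=\frac1n\sum_{a,b}\nu_{ab}\,z_az_b,\qquad z(0)=y.$$
The entries of $z$ stay nonnegative and sum to $n$. Put
$$\beta_{ab}(s)=z_a(s)z_b(s)/n,\qquad \Lambda_{ab}(y)=\int_0^\varepsilon\beta_{ab}(s)\,ds.$$

**Definition 3.2.** In one batch of the *batched process*, the pairs fire as independent Poisson processes $D_{ab}(s)$ with intensities $\beta_{ab}(s)$, for $0\le s\le\varepsilon$. Its state is $Y(s)=y+\sum_{a,b}\nu_{ab}D_{ab}(s)$. If $Y(\varepsilon)$ has a negative entry, the process *fails* and nothing fires afterwards. Otherwise the next batch starts from $Y(\varepsilon)$.

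The total intensity is $n$ until failure. Algorithm 1 samples this process at the ends of its batches.

> **Algorithm 1: Batch simulation**
>
> **Input:** a configuration $y$ and a time $T$.
> **Output:** a configuration distributed as in Lemma 3.5.
>
> Repeat $TN$ times:
> 1. Set $y'=y$.
> 2. For each pair $(a,b)$, compute $\Lambda_{ab}(y)$, draw $D_{ab}\sim\mathrm{Poisson}(\Lambda_{ab}(y))$, and add $D_{ab}\nu_{ab}$ to $y'$.
> 3. If $y'$ has a negative entry, stop with an arbitrary output. Otherwise set $y=y'$.
>
> Output $y$.

### 3.2 Analysis of a single batch

Fix a state $c$ and a starting configuration $y$. Define the flux through $c$, and its size relative to the count of $c$, by
$$F(s)=\sum_{a,b}|\nu_{ab}(c)|\int_0^s\beta_{ab},\qquad \theta_c(y)=\frac{F(\varepsilon)}{z_c(\varepsilon)+4}.$$
The first part of the next lemma bounds the error by $\theta_c$. The second charges $\theta_c$ to the growth of a logarithm. We write $t^+=\max(t,0)$.

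**Lemma 3.3.** *For every $s\le\varepsilon$,*
$$\mathrm E\Big(\sqrt{Y_c(s)^+}-\sqrt{z_c(s)}\Big)^2\le20\,\theta_c(y).\tag{1}$$
*Moreover,*
$$\mathrm E\ln\big(Y_c(\varepsilon)^++4\big)-\ln(y_c+4)\ge\theta_c(y)/2-5\varepsilon.\tag{2}$$

*Proof.* Drop the subscript $c$. Since the $D_{ab}$ are independent Poisson variables,
$$\mathrm EY(s)=z(s),\qquad \mathrm{Var}\,Y(s)\le2F(s),\qquad \mathrm E|Y(s)-z(s)|\le2F(s).$$

We have $\nu_{ab}(c)\ge-\mathbf 1_{a=c}-\mathbf 1_{b=c}$, so the flux out of $c$ has rate at most $2z$. Hence $z'\ge-2z$, and $z(r)\le e^{2\varepsilon}z(s)$ for $r\le s$. The total flux equals the net change plus twice the outward flux. As $\varepsilon\le1/10$, this gives
$$F(s)\le z(s)-z(0)+5\varepsilon z(s)\le2z(s).\tag{3}$$

The square in (1) is at most $|Y-z|$. If $z>0$, it is also at most $(Y-z)^2/z$. Its expectation is therefore at most
$$\frac{2F(s)}{\max(1,z(s))}\le\frac{10F(s)}{z(s)+4}.$$
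Using $z(\varepsilon)-z(s)\le F(\varepsilon)-F(s)$ and then (3),
$$F(s)(z(\varepsilon)+4)\le F(s)(z(s)+4)+F(s)\big(F(\varepsilon)-F(s)\big)\le2F(\varepsilon)(z(s)+4).$$
So $F(s)/(z(s)+4)\le2\theta$, which proves (1).

For (2), let $u=z(\varepsilon)+4$ and $v=Y(\varepsilon)^++4$. By (3),
$$\ln\frac u{z(0)+4}\ge\frac{z(\varepsilon)-z(0)}u\ge\theta-5\varepsilon.$$
Also
$$\ln\frac uv\le\frac{u-v}v=\frac{u-v}u+\frac{(u-v)^2}{uv}.$$
Here $\mathrm E(u-v)\le0$, $\mathrm E(u-v)^2\le2F(\varepsilon)$ and $v\ge4$. Thus $\mathrm E\ln(u/v)\le\theta/2$. Subtracting this from the previous bound gives (2). ∎

### 3.3 Analysis of the whole run

The next lemma is a form of the Hellinger process bound [16, Chapter V]. We include a proof. It matters that the expectation is taken under the second law, for which we have explicit formulas.

**Lemma 3.4.** *Let $P_\alpha$ and $P_\beta$ be the laws on $[0,T]$ of a finite family of counting processes with bounded predictable intensities $(\alpha_i)$ and $(\beta_i)$. Let*
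$$W_t=\frac12\int_0^t\sum_i\big(\sqrt{\alpha_i}-\sqrt{\beta_i}\big)^2.$$
*Then $d_{\mathrm{TV}}(P_\alpha,P_\beta)\le4(\mathrm E_\beta W_T)^{1/3}$.*

*Proof.* Fix $h>0$. Let $\gamma$ equal $\alpha$ while $W_t<h$, and equal $\beta$ afterwards.

Up to a fixed constant, the density $p_\alpha$ of a path with respect to unit-rate Poisson processes is the product of the intensities at its jumps, times $\exp(-\int_0^T\sum_i\alpha_i)$. Therefore
$$\sqrt{p_\gamma\,p_\beta}=p_{\sqrt{\gamma\beta}}\;e^{-\min(W_T,h)}.$$
Integrating gives $\int\sqrt{p_\gamma p_\beta}\ge e^{-h}$. Hence $d_{\mathrm{TV}}(P_\gamma,P_\beta)\le\sqrt{1-e^{-2h}}\le\sqrt{2h}$.

The densities $p_\alpha$ and $p_\gamma$ agree on $\{W_T<h\}$, so
$$d_{\mathrm{TV}}(P_\alpha,P_\gamma)\le P_\gamma(W_T\ge h)\le\sqrt{2h}+\mathrm E_\beta W_T/h.$$
Add the two bounds and take $h=(\mathrm E_\beta W_T)^{2/3}$, or let $h\to0$ if this is zero. ∎

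**Lemma 3.5.** *The output of Algorithm 1 is within total variation distance*
$$O\Big(\big(qT/n+\varepsilon q(L+T)\big)^{1/3}\Big)$$
*of the protocol's configuration at time $T$.*

*Proof.* A path of firings determines a vector $Y(t)$ whose entries sum to $n$. It also determines the intensities $\beta$ of the batched process. Let $\alpha$ be the protocol's rates at $Y(t-)$ until $Y$ first has a negative entry, and let $\alpha=\beta$ from then on. The protocol never produces a negative entry, so its law is $P_\alpha$.

Suppose $Y\ge0$. Replacing $\alpha_{ab}$ by $Y_aY_b/n$ changes only the $q$ diagonal terms, and changes each of their square roots by at most $1/\sqrt n$. Next,
$$\sqrt{Y_aY_b}-\sqrt{z_az_b}=\sqrt{Y_b}\big(\sqrt{Y_a}-\sqrt{z_a}\big)+\sqrt{z_a}\big(\sqrt{Y_b}-\sqrt{z_b}\big).$$
Both $Y$ and $z$ sum to $n$. Applying $(s+t)^2\le2s^2+2t^2$ twice therefore gives
$$\sum_{a,b}\big(\sqrt{\alpha_{ab}}-\sqrt{\beta_{ab}}\big)^2\le\frac{2q}n+8\sum_c\big(\sqrt{Y_c}-\sqrt{z_c}\big)^2.$$
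Let $y_i$ range over the starting configurations of the batches begun before failure. By (1),
$$\mathrm E_\beta W_T\le\frac{qT}n+80\,\varepsilon\sum_c\mathrm E_\beta\sum_i\theta_c(y_i).\tag{4}$$

Now sum (2) over the at most $T/\varepsilon$ batches. The left side telescopes. The expected number of firings is at most $nT$, so $\mathrm E_\beta Y_c(T)^+\le n+2nT$. By Jensen's inequality,
$$\mathrm E_\beta\sum_i\theta_c(y_i)\le2\ln(n+2nT+4)+10T=O(L+T).$$
Substitute this in (4) and apply Lemma 3.4. ∎

### 3.4 Sampling a batch in small space

We need each $\Lambda_{ab}$ to small absolute error, hence to about $L$ significant bits. Storing the necessary Taylor coefficients of $z$ would exceed our space bound. We compute them modulo small primes instead.

**Lemma 3.6.** *If $N\le\mathrm{poly}(L)$, then $\Lambda_{ab}(y)$ can be computed to within $2^{1-L}$ in time $\mathrm{poly}(L)$ and space $O(qL)$.*

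*Proof.* Let $\Phi(u,v)=\sum_{a,b}\nu_{ab}u_av_b$, so that $\|\Phi(u,v)\|_1\le4\|u\|_1\|v\|_1$. The Taylor coefficients of $u=z/n$ satisfy
$$(j+1)\,u^{(j+1)}=\sum_{i=0}^j\Phi\big(u^{(i)},u^{(j-i)}\big).$$
By induction, $\|u^{(j)}\|_1\le4^j$. Hence in the series
$$\Lambda_{ab}=n\sum_{j\ge0}\frac{\varepsilon^{j+1}}{j+1}\sum_{i=0}^ju_a^{(i)}u_b^{(j-i)},$$
term $j$ has absolute value at most $n\varepsilon(4\varepsilon)^j\le n\varepsilon L^{-j}$. Keeping the first $K=\lceil2L/\log_2L\rceil$ terms causes error at most $2^{-L}$.

The vectors $w^{(j)}=j!\,n^{j+1}u^{(j)}$ are integral, since
$$w^{(0)}=y,\qquad w^{(j+1)}=\sum_{i=0}^j\binom ji\Phi\big(w^{(i)},w^{(j-i)}\big).$$
The truncated series equals $A/H$, where $H=K!\,(Nn)^K$ and
$$A=\sum_{j<K}\frac{K!}{(j+1)!}\,(Nn)^{K-j-1}\sum_{i=0}^j\binom ji w_a^{(i)}w_b^{(j-i)}.$$
The integers $H$ and $2^L(A+H)$ are nonnegative and have $O(L^2)$ bits. They are determined by their residues modulo the first $O(L^2)$ primes, each of which has $O(\log L)$ bits.

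For one such prime, we find these residues by storing $w^{(0)},\dots,w^{(K-1)}$ and one row of Pascal's triangle modulo that prime. This takes polynomial time and $O(qK\log L)=O(qL)$ bits.

Now use Fact 2.6 to compute $\lfloor2^L(A+H)/H\rfloor$, recomputing a residue whenever it is requested. The logarithmic-space algorithms make $\mathrm{poly}(L)$ requests. The quotient has $O(L)$ bits and gives $A/H$ to within $2^{-L}$. ∎

**Lemma 3.7.** *Given $\Lambda\in[0,n]$ with $O(L)$ bits and an integer $h\le\mathrm{poly}(L)$, we can sample $\mathrm{Poisson}(\Lambda)$ to within total variation distance $O(1/h)$, in time $\mathrm{poly}(L)$ and space $O(L)$.*

*Proof.* If $\Lambda\le h^8$, count the successes in $h^{17}$ trials of success probability $\Lambda/h^{17}$. The Poisson approximation to the binomial has error at most $\Lambda^2/h^{17}\le1/h$.

Otherwise, the window $|j-\Lambda|\le h\sqrt\Lambda$ has mass at least $1-h^{-2}$, by Chebyshev's inequality. Within the window, Stirling's formula gives probability
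$$(2\pi\Lambda)^{-1/2}\,e^{-(j-\Lambda)^2/(2\Lambda)}\big(1+O(h^3/\sqrt\Lambda)\big),$$
and $h^3/\sqrt\Lambda\le1/h$. Propose a uniform integer $j$ in the window, and accept it with probability $e^{-(j-\Lambda)^2/(2\Lambda)}$, computed to within $h^{-3}$. A proposal is accepted with probability $\Omega(1/h)$, so we may give up after $h^2$ proposals.

In both cases, using $O(L)$ random bits per choice adds an exponentially small error. ∎

*Proof of Theorem 3.1.* Choose $N=\mathrm{poly}(L)$ so that the distance in Lemma 3.5 is at most $\eta/2$. Implement Algorithm 1 with Lemmas 3.6 and 3.7, rounding a negative approximate mean up to $0$.

Poisson laws whose means differ by $d$ are within distance $d$. So each of the $q^2TN$ samples has error $O(1/h+2^{-L})$, and a polynomial $h$ makes the total at most $\eta/2$. Between samples, the algorithm stores only $y$, $y'$ and its loop counters. These take $O(qL)$ bits. ∎

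## 4 Simulating a machine with few states

We now prove the converse. The parameter $\lambda$ controls the probability of being slow.

**Theorem 4.1.** *Let $k\ge1$ be an integer and $\varphi\in\mathsf{BPTISP}(\mathrm{poly},L^{k+1})$. Let $\lambda$ be a nonconstant polynomial in $L$ with nonnegative integer coefficients. Some protocol with $O(L^k+\lambda)$ states stably computes $\varphi$, and stabilizes in time $\mathrm{poly}(L)$ with probability at least $1-2^{-\lambda}$.*

We may assume that $L$ exceeds a constant. For each smaller $L$, the agents can pool their inputs into one agent, whose output the others copy.

To meet the state bound, no agent may hold two unrelated large fields at once, since their ranges would multiply. Every agent keeps its input symbol throughout.

### 4.1 Timing and controllers

Call an event *overwhelming* if it fails with probability at most $\mathrm{poly}(L)\,2^{-2\lambda}$. An intersection of $\mathrm{poly}(L)$ such events is again overwhelming. Let $\tau=C\lambda$ for a large integer constant $C$.

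**Lemma 4.2.** *Each of the following events is overwhelming.*

1. *An epidemic started by one agent in a group of at least $n/2$ agents reaches the whole group within time $\tau$.*
2. *All agents waiting to meet a member of some set, which always has at least $n/2$ members, do so within time $\tau$.*
3. *The next $8\tau$ interactions of a given agent take time between $2\tau$ and $16\tau$.*
4. *Suppose all agents hold integer loads in $[-6,6]$, and each interaction replaces two loads by the floor and ceiling of their average. After time $\tau$, any two loads differ by at most $3$.*

*Proof.* (1) With $i$ of $s\ge n/2$ agents informed, the next is informed at rate at least $\min(i,s-i)/2$. The completion time $Z$ therefore satisfies
$$\mathrm Ee^{Z/4}\le\prod_{i=1}^{s-1}\Big(1+\frac1{\min(i,s-i)}\Big)\le n^2.$$
Apply Markov's inequality, and recall that $n<2^\lambda$.

(2) Each waiting agent succeeds at rate at least $1$. Take a union bound.

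(3) An agent interacts at a rate between $1$ and $2$. Apply Poisson tail bounds.

(4) Let $\mu$ be the mean load, and let $\rho$ be the fraction of loads that are at most $\lceil\mu\rceil$. Then $\mu\ge-6\rho+(1-\rho)(\mu+1)$, so $\rho\ge1/13$ at all times.

Suppose the largest load is $h\ge\lceil\mu\rceil+2$. The number of agents with load $h$ never grows, and it drops whenever one of them meets a load at most $\lceil\mu\rceil$. Its expectation after time $t$ is thus at most $ne^{-2t/13}$. Apply this to at most twelve values of $h$, and symmetrically to the smallest load. All loads end in $[\lfloor\mu\rfloor-1,\lceil\mu\rceil+1]$. ∎

Let $m=c_1\lambda>30\tau$ and $m'=c_2L^k$, for large constants $c_1,c_2$, and let $B=2^{\lfloor L/2\rfloor}$. Note that $m+m'B=o(n)$.

**Definition 4.3.** A *controller* is a Turing machine with a circular tape of $m$ cells and a circular memory of $m'$ words, each an integer in $[0,B)$. It can move a pointer around the memory, and copy the current word to or from its tape in binary.

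By marking a cell and walking around the tape, a controller learns $m$, and hence $\lambda$ and $L$. By storing blocks of $\lfloor L/2\rfloor$ bits in words, it can simulate any given machine of space $O(L^{k+1})$ with polynomial slowdown. We fix two controller programs, each given $x$ on the tape.

- The *fast program* takes the majority of $O(\lambda)$ runs of the machine for $\varphi$. It uses $\mathrm{poly}(L)$ steps and errs with probability at most $2^{-2\lambda}$.
- The *slow program* computes $\varphi(x)$ deterministically, by Fact 2.5. It uses $2^{O(L^{k+1})}$ steps.

### 4.2 Electing a leader

All agents begin in stage 1 as *contenders*, with *level* $0$ and *streak* $0$. Let
$$g=\lceil\log_2(4\tau\lambda)\rceil,\qquad R=\lceil4\lambda/\log_2\lambda\rceil.$$
When two stage 1 agents meet, they apply these rules in order.

1. A contender whose partner has a higher level stops contending. If both are contenders of equal level, the responder stops contending. Both agents take the larger level.
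2. A remaining contender increments its streak if it is the initiator, and otherwise resets it. On reaching streak $g$, it resets the streak and increments its level.
3. A contender reaching level $R$ becomes a *leader* and enters stage 2.

A stage 1 agent that meets an agent of a later stage enters stage 2 as a *follower*. Stage 1 uses $O(Rg)=O(\lambda)$ states.

**Lemma 4.4.** *From every reachable configuration without a leader or later-stage agent, a leader appears in expected time $\mathrm{poly}(L)$. From the initial configuration, it is overwhelming that a leader appears within time $\mathrm{poly}(L)$ and that no second leader ever appears.*

*Proof.* Until a leader appears, some contender holds the largest level. Divide each agent's interactions into blocks of length $g$. With probability $2^{-g}=1/\mathrm{poly}(L)$, the agent initiates the whole block, which raises its level if it still contends. With overwhelming probability, every agent has $R$ such blocks within time $\mathrm{poly}(L)$. This argument applies from any configuration of stage 1, so it proves both time bounds.

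Count later stages as level $R$, and let $t_\ell$ be the first time that some agent has level $\ell$. By Lemma 4.2(1), it is overwhelming that, for every $\ell$, all agents have level at least $\ell$ by time $t_\ell+\tau$. Suppose this holds and two agents $u,v$ both become leaders.

Each of them entered every level $\ell$ by its own increment, during $[t_\ell,t_\ell+\tau]$. They did not meet before both were leaders, since one would have stopped contending. Their increment times can therefore be computed from their interactions with the other $n-2$ agents. These form two independent Poisson streams of rate at most $2$, with independent fair roles.

In such a stream, the gaps between increments are independent. A gap contains any specified number of interactions with probability at most $2^{-g}$, because its last $g$ roles are forced. Its duration thus has density at most $2^{1-g}$. Given the stream of $u$, the probability that all $R$ increments of $v$ fall within $\tau$ of those of $u$ is at most
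$$(2\tau\cdot2^{1-g})^R\le\lambda^{-R}\le2^{-4\lambda}.$$
Take a union bound over fewer than $n^2\le2^{2\lambda}$ pairs. ∎

### 4.3 Running a controller quickly

In stage 2, the leader holds the controller's finite state and a timer. Every agent holds a phase number modulo $3$, a command, a signal, a *pending* bit and a load in $[-6,6]$. These fields have constant size. A follower may also hold one *tag*, of either kind:

- a tape tag, consisting of an offset in $\mathbb Z_m$ and a nonblank symbol;
- a memory tag, consisting of an offset in $\mathbb Z_{m'}$.

Offsets are relative to the head or pointer. A tape cell without a tag is blank. The value of a word is the number of memory tags with its offset. A follower without a tag is *free*. Agents enter the stage untagged, with phase number $0$. Stage 2 uses $O(m+m')$ states.

To begin a *phase*, the leader increments its phase number, chooses a command and executes it. It then counts $8\tau$ interactions. A follower that meets a stage 2 agent whose phase number is one larger copies the number and command, and executes the command.

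| Command | Effect on an agent that executes it |
|---|---|
| shift | A tag of the specified kind changes its offset by a specified $\pm1$. |
| erase | A tag of the specified kind with offset $0$ is dropped. |
| read | The signal becomes the agent's symbol if it has a tape tag of offset $0$, and blank otherwise. |
| insert | The leader becomes pending, to hand out a specified tag of offset $0$. |
| double | An agent with a memory tag of offset $0$ becomes pending, to hand out a copy. |
| load | The load becomes $1$ if the agent is in a specified class, and $0$ otherwise. |
| rescale$(d)$ | The load $v$ becomes $2(v-d)$, truncated to $[-6,6]$. |

The classes for *load* are the leader, the agents with a given input symbol, and the agents with a memory tag of offset $0$. There are finitely many commands.

When two agents with equal phase numbers meet, they average their loads and share any nonblank signal. If one is pending and the other is free, the free agent receives the tag determined by the command, and the pending bit is cleared. For a coin flip, the leader uses its role in the first interaction of a phase.

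**Lemma 4.5.** *With overwhelming probability, the first leader learns $x$, runs the fast program and obtains $\varphi(x)$, within time $\mathrm{poly}(L)$.*

*Proof.* By Lemma 4.4, we may analyze the process in which no second leader is allowed to appear.

Call a phase *good* if it lasts at most $16\tau$ and the following hold before it ends: all agents have executed the command, any signal has reached everyone, nobody is pending, and all loads are within $3$ of each other. Suppose the earlier phases were good, so that the tags represent the intended tape and memory. Then at least $n/2$ followers are free. By Lemma 4.2, it is overwhelming that the command spreads within time $\tau$, that the remaining conditions hold after another $\tau$, and that the phase is good.

We show that good phases implement the controller. A tape step uses *read*, *erase*, *insert* and *shift*. To write a word, erase it, and then process its bits from the most significant one: *double*, and then *insert* if the bit is $1$.

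It remains to count a class exactly, which gives both the input and the value of a word. After *load*, the mean load $\mu_0$ is the size of the class divided by $n$. At the end of that phase the leader records its own load $d_0$. All loads are within $3$ of $d_0$, and further averaging preserves this. So rescale$(d_0)$ truncates nothing, and the new mean is $\mu_1=2(\mu_0-d_0)$. Repeating this gives
$$\mu_0=\sum_{t<s}2^{-t}d_t+2^{-s}\mu_s,\qquad|\mu_s|\le6.$$
The controller accumulates the sum on its tape. With $s=2L+5$, it learns $\mu_0$ to within $1/(4n^2)$. For the class containing only the leader, this determines $n$. For any other class, it then determines the size.

The run needs $\mathrm{poly}(L)$ phases, and each coin is fair given the past. A union bound over the phases and the error of the fast program proves the lemma. ∎

### 4.4 Running a controller without error

A leader can also run a deterministic controller through direct meetings, with no use of timing.

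**Lemma 4.6.** *Suppose there is one leader, there are $m$ cell agents numbered $1,\dots,m$, and at least $m'B$ spare agents are available when the memory is first used. Using $O(m+m')$ states, the leader can run a deterministic controller with no possibility of error. Each controller step takes expected time $\mathrm{poly}(n)$.*

*Proof.* Cell $i$ stores the $i$th tape symbol. The leader stores the head position, and performs a tape step when it meets that cell. Cell $1$ also stores the memory pointer.

Word $p$ is stored by exactly $B$ agents tagged $p$, each with a data bit and a mark bit. Its value is the number of data bits equal to $1$. To make one *visit*, the leader moves the head to cell $1$ and copies the pointer $p$. It waits for an agent tagged $p$ with a prescribed mark, reads or overwrites its data bit, flips its mark, and forgets $p$. During a visit the head position is fixed, so the leader need not store it.

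By counting $B$ visits on the tape, the leader sees every agent of the word exactly once. A second pass restores the marks. The same procedure initially gives each tag to $B$ spare agents. The schedule affects only the order of visits, and each wait has expected length $O(n)$. ∎

### 4.5 Full protocol

> **Protocol 2: Fast answer with a slow check**
>
> 1. **Elect** a leader as in Section 4.2.
> 2. **Compute** an answer $b$ as in Section 4.3.
> 3. **Commit.** The leader enters stage 3. It turns the next $m$ followers it meets into cells, gives credit $1$ to the next follower, and then waits for $8\tau$ interactions. When an agent with credit $2^{-i}$ meets a follower, each ends with credit $2^{-i-1}$. Every agent entering stage 3 copies $b$ as its output and drops its stage 2 fields. It is no longer a follower.
> 4. **Check.** The leader runs a controller as in Lemma 4.6. It tallies its own input symbol and those of the cells in a vector $\hat x$. It then collects credit holders one at a time, adding their symbols to $\hat x$ and their credits to a total. Collected agents lose their credit, keep their output and become spare. When the total reaches $1$, the leader runs the slow program on $\hat x$ and then idles.
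>
> An agent **raises the alarm** in any of these cases:
>
> - (A1) Two leaders meet.
> - (A2) A leader initiates all $8\tau$ interactions of a phase.
> - (A3) An agent with credit $2^{-30\tau}$ meets a follower.
> - (A4) A leader that has begun the check meets an agent of stage 1 or 2.
> - (A5) The slow program returns a value other than $b$.
>
> An agent that raises the alarm, or meets an agent of the backup, discards everything but its input symbol and joins the backup. These rules take priority over the others.

Agents in stages 1 and 2 output $0$. To collect a credit $2^{-i}$, the leader waits with its head at cell $1$, takes $i$ from the holder, marks cell $i+1$, and forgets $i$. So it never stores two large fields. Any interaction not specified does nothing.

**The backup.** An agent joins with weight $1$. When two equal positive weights meet, one agent takes their sum and the other takes $0$. An agent reaching weight $2^{L-1}$ becomes the *backup leader*. At most one ever does, because $n<2^L$. One eventually does, because merging ends with the binary expansion of $n$.

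The backup leader turns $m$ backup agents into cells and runs a controller as in Lemma 4.6. It tallies its own symbol and theirs in $\hat x$. It then collects the other backup agents one at a time, discarding their weights and making them spare. After each collection with $\|\hat x\|_1\ge2^{L-1}$, it runs the slow program on $\hat x$ and adopts the result as its output. At that size there are enough spare agents. All other agents copy its output when they meet it.

After the last collection, $\hat x=x$. So once any alarm is raised, the protocol stabilizes to $\varphi(x)$ with probability $1$, in expected time $2^{O(L^{k+1})}$.

The stages and the backup use disjoint state sets, each of size $O(L^k+\lambda)$. Their rules are computable as Definition 2.1 requires.

**Lemma 4.7.** *Suppose exactly one leader has appeared, no alarm has been raised, and every agent has left stages 1 and 2. Then in every continuation, the slow program of the check can be started only on $\hat x=x$. If also $b=\varphi(x)$, the configuration is stable with output $b$.*

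*Proof.* Every agent other than the leader and the cells has received positive credit. The credit still held and the credit collected always sum to $1$. So the collected total reaches $1$ exactly when all these agents have been collected, and then $\hat x=x$.

Alarms (A1)–(A4) need a second leader or an agent of stage 1 or 2, and neither can appear. If $b=\varphi(x)$, then (A5) is impossible by Lemma 4.6. Without an alarm, no output changes. ∎

**Lemma 4.8.** *Protocol 2 stably computes $\varphi$.*

*Proof.* The backup handles every run with an alarm. Almost every run without an alarm has the following properties.

Exactly one leader appears, by Lemma 4.4 and (A1). It performs finitely many phases, by (A2), so it goes on to commit and begin the check. Every agent leaves stages 1 and 2, since an agent that stayed forever would meet the leader and trigger (A4).

Lemma 4.7 now applies. The leader recovers all the credit and computes $\varphi(x)$. As (A5) does not occur, $b=\varphi(x)$, and the configuration is stable. ∎

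**Lemma 4.9.** *With overwhelming probability, Protocol 2 stabilizes within time $\mathrm{poly}(L)$.*

*Proof.* By Lemmas 4.4 and 4.5, it is overwhelming that a unique leader obtains $b=\varphi(x)$ in time $\mathrm{poly}(L)$. Alarm (A2) has probability $2^{-8\tau}$ in each phase.

By Lemma 4.2, it is overwhelming that the leader recruits the cells and the first credit holder within time $(m+1)\tau$, and then waits for time at least $2\tau$. Ignoring (A3), credit spreads as an epidemic among the $n-m-1$ remaining agents. With overwhelming probability it reaches all of them within time $\tau$.

Alarm (A3) within that time requires a chain of $J=30\tau$ successive interactions from the first holder, where the chain continues through either participant of each interaction. Each agent interacts at rate at most $2$, so the expected number of such chains is at most
$$\frac{(4\tau)^J}{J!}\le\Big(\frac{4e\tau}J\Big)^J\le2^{-J}.$$
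Thus, with overwhelming probability, all agents enter stage 3 before the check begins and no alarm has been raised. By Lemma 4.7, the configuration is then stable. ∎

Theorem 4.1 follows from Lemma 4.8 (correctness) and Lemma 4.9 (speed).

## 5 Characterizing fast protocols

We can now state our main theorem.

**Theorem 5.1.** *For every integer $k\ge1$ and predicate $\varphi$, the following are equivalent.*

- *(a) Some protocol with $O(\log^kn)$ states decides $\varphi$ quickly with bounded error.*
- *(b) For every constant $c$, some protocol with $O(\log^kn)$ states stably computes $\varphi$, and stabilizes in time $\mathrm{polylog}(n)$ with probability at least $1-n^{-c}$.*
- *(c) $\varphi\in\mathsf{BPTISP}(\mathrm{poly},L^{k+1})$.*

*Proof.* Clearly (b) implies (a).

Assume (a). Apply Theorem 3.1 with $\eta=1/20$ at the time given by Definition 2.2, and return the output of any occupied state. The answer is correct with probability above $0.6$, and the space used is $O(qL)=O(L^{k+1})$. A constant number of repetitions, with a table for small inputs, gives (c).

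Finally, (c) implies (b) by Theorem 4.1, with $\lambda$ a suitable integer multiple of $L$. ∎

**Theorem 5.2.** *For protocols with $\mathrm{polylog}(n)$ states, each of the following classes equals $\mathsf{BPP}$:*

- *the predicates decided quickly with bounded error;*
- *the predicates stably computed with polylogarithmic stabilization time, with high probability;*
- *the predicates stably computed with polylogarithmic expected stabilization time.*

*Proof.* For the first two classes, take the union over $k$ in Theorem 5.1. The third is contained in the first by Markov's inequality.

Conversely, let $\varphi\in\mathsf{BPTISP}(\mathrm{poly},L^{k+1})$, and use Protocol 2 with $\lambda=L^{k+2}$. Let each leader also count its phases, and raise the alarm if the count exceeds the most that a run of good phases can need. The number of states remains polylogarithmic, and Lemmas 4.7–4.9 still hold.

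From any reachable configuration, the expected time to stabilize is now $2^{O(L^{k+1})}$. To see this, follow the proof of Lemma 4.8.

1. A leader appears in expected time $\mathrm{poly}(L)$. If two ever exist, they meet in expected time $O(n)$.
2. A single leader begins the check or raises the alarm in expected time $\mathrm{poly}(L)$.
3. Within a further expected time $O(n\log n)$, every agent has left stages 1 and 2 or met the leader.
4. The check and the backup each finish in expected time $2^{O(L^{k+1})}$.

Apply the Markov property at the time bound of Lemma 4.9. The expected stabilization time is at most
$$\mathrm{poly}(L)+2^{-L^{k+2}}\cdot2^{O(L^{k+1})}=\mathrm{poly}(L).\qquad∎$$

The same correspondence holds at $k=0$ if a leader is supplied and errors are allowed.

**Corollary 5.3.** *Constant-state protocols with an initial leader decide quickly with bounded error exactly the predicates in $\mathsf{BPTISP}(\mathrm{poly},L)$.*

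*Proof.* Theorem 3.1 allows any initial configuration, so it gives the upper bound.

For the converse, Angluin, Aspnes and Eisenstat [5] show that such a protocol can simulate polynomially many steps of a register machine, with high probability and in polylogarithmic time per step. The machine has a constant number of registers of value $O(n)$, initially holding the input counts. It supports comparison, addition, subtraction, and multiplication and division by constants. It can therefore extract the bits of $x$ and maintain a tape of $O(L)$ bits as a constant number of stacks. The leader's role in an interaction supplies fair coins. ∎

## 6 Open Questions

The first question concerns silence. Our protocol keeps working long after its output is stable, and this is what lets it use two-sided error. For fast silent protocols, the result of [13] and Theorem 5.2 leave a class between $\mathsf P$ and $\mathsf{BPP}$. A silent configuration can be recognized on sight, which suggests that the class is $\mathsf{ZPP}$. Algorithm 1 does not prove this, because it may output an unreachable configuration.

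The second concerns uniformity. Theorem 3.1 applies equally to protocols that know nothing about $n$, but our construction uses $L$. Does Theorem 5.1 hold without that knowledge? The answer may depend on whether the state bound must hold in every execution or only with high probability.

Finally, our expected-time bound uses extra states to make mistakes rare enough to pay for the slow check. We do not know whether the exact correspondence between states and space in Theorem 5.1 also holds for expected stabilization time.
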